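\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{subsection}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Duality for the relative de Rham--Witt complex]
{Grothendieck duality for the relative de~Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

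\begin{abstract}
Ekedahl proved that the Hodge--Witt sheaves of a smooth variety over a perfect field are dual to
one another, the top one being the dualizing sheaf of the Witt scheme. We extend this theorem to
the relative de~Rham--Witt complex of Langer and Zink. The base can have mixed or positive
characteristic and can be singular or non-reduced. The literal analogue of Ekedahl's statement is
false, already over $\bZ_{(p)}$. The correct one uses de~Rham--Witt forms with coefficients in a
system of modules on the base, equipped with Frobenius and Verschiebung operators. We deduce
Poincar\'e duality for relative Hodge--Witt cohomology. Over a Cohen--Macaulay base, we also show
that the Hodge--Witt sheaves are maximal Cohen--Macaulay, and we construct Gysin maps for all
proper morphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and an integer $n\geq 1$. Let $X$ be a smooth variety of dimension $m$ over a
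perfect field $k$ of characteristic $p$, and let $f\colon W_n(X)\to\Spec W_n(k)$ be the structure
map of its Witt scheme. Ekedahl's duality theorem~\cite{Ek} provides isomorphisms
\begin{equation}\tag{$*$}\label{eq:ek}
 f^!W_n(k)\cong W_n\Om^m_X[m],\qquad
 R\sHom(W_n\Om^i_X,W_n\Om^m_X)\cong W_n\Om^{m-i}_X.
\end{equation}
It plays the role of Serre duality in Hodge--Witt cohomology. Gros's construction of Gysin maps
and cycle classes~\cite{Gr} rests on it, as does the action of correspondences used by
Chatzistamatiou and R\"ulling~\cite{CR}.

Langer and Zink~\cite{LZ} extended the de~Rham--Witt complex to smooth schemes $X$ over any
$\bZ_{(p)}$-algebra $R$. Our aim is to find and prove the duality theorem for their sheaves
$W_n\Om^i_{X/R}$. The formulas \eqref{eq:ek} cannot be carried over as they stand. They fail for
$n=2$ over an imperfect field, and for $n=3$ and $R=\bZ_{(p)}$ the complex $f^!W_n(R)$ is not even
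bounded (see~\ref{sub:counter}). The trouble is that $f$ is not flat and that $W_n(R)$ is usually
not Gorenstein.

The remedy is to introduce coefficients. A \emph{Witt system} $K$ over $R$ consists of modules
$K_r$ over $W_r(R)$, for $1\leq r\leq n$, linked by operators $F$ and $V$ which obey the usual
rules. No restriction maps are required. Each Witt system generates complexes
$W_r\Om^\bullet_{X/R}(K)$, which for $K=W(R)$ are those of Langer and Zink. Each $W_n(R)$-module $I$
determines a Witt system $I^\flat$ by the formula
\[
 I^\flat_r=\Hom_{W_n(R)}(W_r(R),I),
\]
where $W_n(R)$ acts on $W_r(R)$ through $F^{n-r}$.

Grothendieck duality needs some finiteness. Call $R$ \emph{admissible} if it is a quotient of a
noetherian $p$-torsion-free $\bZ_{(p)}$-algebra $\tilde R$ such that the Frobenius map of
$\tilde R/p\tilde R$ is finite. All rings essentially of finite type over $\bZ_{(p)}$ are
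admissible. So are all rings essentially of finite type over a complete noetherian local ring whose
residue field $k$ has characteristic $p$ and satisfies $[k:k^p]<\infty$.

In the three theorems below, $R$ is admissible, $X$ is a smooth separated $R$-scheme of finite type
and pure relative dimension $m$, and $f$ is the map $W_n(X)\to\Spec W_n(R)$.

\begin{thmA}
Let $I$ be a $W_n(R)$-module.
\begin{enumerate}
\item[(a)] The lowest possibly nonzero cohomology sheaf of $f^!I$ is $\sH^{-m}(f^!I)$, and it is
canonically isomorphic to $W_n\Om^m_{X/R}(I^\flat)$.
\item[(b)] For each $i$, multiplication induces an isomorphism
\[
 W_n\Om^{m-i}_{X/R}(I^\flat)\xrightarrow{\ \sim\ }
 \sHom\bigl(W_n\Om^i_{X/R},\,W_n\Om^m_{X/R}(I^\flat)\bigr).
\]
\item[(c)] Suppose $\Ext^j_{W_n(R)}(W_r(R),I)=0$ for $j>0$ and $1\leq r\leq n$. Then
\[
 R\sHom\bigl(W_n\Om^i_{X/R},\,f^!I\bigr)\cong W_n\Om^{m-i}_{X/R}(I^\flat)[m].
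\]
\end{enumerate}
\end{thmA}

Part (c) applies to every injective module, and it extends to bounded complexes of injective
modules, such as dualizing complexes (\ref{cor:complexes}). For proper $X$ it gives Poincar\'e
duality for the groups $H^j(W_n(X),W_n\Om^i_{X/R})$, with no hypothesis on their torsion
(\ref{cor:poincare}). When $R$ is a perfect field and $I=W_n(R)$, we have $I^\flat=W(R)$ and we
recover \eqref{eq:ek}.

\medskip\noindent\emph{Cohen--Macaulay bases and flat bases}\medskip

Over a Cohen--Macaulay base everything can be said with sheaves.

\begin{thmB}
Suppose that $R$ is Cohen--Macaulay and that $I$ is a canonical module of $W_n(R)$.
\begin{enumerate}
\item[(a)] $W_n\Om^m_{X/R}(I^\flat)$ is a canonical sheaf of $W_n(X)$. The sheaves $W_n\Om^i_{X/R}$
and $W_n\Om^{m-i}_{X/R}(I^\flat)$ are maximal Cohen--Macaulay, and each is the dual of the other.
\item[(b)] Let $Y$ be smooth over $R$ of pure relative dimension $m+c$, and let $g\colon Y\to X$ be a
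proper $R$-morphism. There are Gysin maps, compatible with composition,
\[
 RW_n(g)_*\,W_n\Om^{i+c}_{Y/R}[c]\longrightarrow W_n\Om^i_{X/R}.
\]
\end{enumerate}
\end{thmB}

In the flat case the underived part of \eqref{eq:ek} survives with no coefficients at all.

\begin{thmC}
If $R$ is $p$-torsion-free, then there are canonical isomorphisms
\[
 \sH^{-m}(f^!W_n(R))\cong W_n\Om^m_{X/R},\qquad
 \sHom(W_n\Om^i_{X/R},W_n\Om^m_{X/R})\cong W_n\Om^{m-i}_{X/R}.
\]
\end{thmC}

\medskip\noindent\emph{Earlier work}\medskip

Several pieces of a relative theory were known. Langer and Zink proved, for $p$ nilpotent, that
the full de~Rham--Witt complex computes crystalline cohomology. Chatzistamatiou~\cite{Ch} proved
Poincar\'e duality for the hypercohomology of the full big de~Rham--Witt complex, when $X$ is
projective over a smooth $\bZ$-algebra and has flat de~Rham cohomology. These results do not
concern the individual sheaves. Berthelot, Esnault and R\"ulling~\cite{BER} constructed, in
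characteristic $p$, relative Hodge--Witt traces for projective spaces and fundamental classes for
regular immersions. Ren and R\"ulling~\cite{RR} extended Ekedahl's theorem to forms with modulus,
still over a perfect field. I know of no earlier duality theorem for the sheaves $W_n\Om^i_{X/R}$
over a general base.

\medskip\noindent\emph{The method}\medskip

We first compute $W_n\Om^\bullet(K)$ on a torus. For $K=W(R)$ the answer is a coordinate-free form
of the basis of basic Witt differentials in~\cite{LZ} and~\cite[\S10]{BMS}, which goes back to the
complex of integral forms in~\cite{Il}. Hesselholt and Madsen~\cite{HM} have a similar formula for
adjoining a variable to a Witt complex. The computation makes duality visible in any system of
\'etale coordinates.

It remains to show that the resulting isomorphisms do not depend on the coordinates. Here mixed
characteristic is an advantage. After inverting $p$, the Witt scheme is a disjoint union of copies
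of $X$, and the assertion becomes a statement about traces for finite \'etale maps. This settles
the case where $K$ has no $p$-torsion. The general case follows because $X$ lifts locally to a
torsion-free base, over which every Witt system is a quotient of a torsion-free one. For this step
it is essential to allow all Witt systems, and not only those of the form $I^\flat$.

\section*{Conventions}

Rings are commutative $\bZ_{(p)}$-algebras, and \emph{torsion-free} means $p$-torsion-free. Witt
vectors are $p$-typical and are indexed so that $W_1(A)=A$. The ghost components of $W_r(A)$ are
$w_0,\dots,w_{r-1}$, and $[a]$ is the Teichm\"uller representative of $a$. The letter $r$ always
denotes an integer with $1\leq r\leq n$. A \emph{canonical} module or sheaf is one which, placed in
degree $0$, is a dualizing complex. For Grothendieck duality we follow \cite{Ha} and \cite{Co}.

\section{Witt schemes and de~Rham--Witt complexes}

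This section lists the results from the literature that we will use.

\subsection{}\emph{\'Etale maps.}\label{sub:etale}
Let $A\to A'$ be \'etale. Then $W_r(A)\to W_r(A')$ is \'etale, and for every $A$-algebra $C$ the
natural maps
\begin{align}
 W_r(A')\otimes_{W_r(A)}W_r(C)&\longrightarrow W_r(A'\otimes_AC),\label{eq:bc}\\
 W_r(A')\otimes_{W_r(A),F}W_{r-1}(A)&\longrightarrow W_{r-1}(A')\label{eq:bcF}
\end{align}
are isomorphisms. For a scheme $X$ there is a scheme $W_r(X)$, which has an open cover by the
schemes $\Spec W_r(A)$, where $\Spec A$ runs over any affine open cover of $X$. The functor $W_r$
preserves quasi-compactness, separatedness and universal closedness of maps. See
Borger~\cite[15.2--15.4, 15.6, 16.11]{Bo}.

The ghost map identifies $W_r(A)[1/p]$ with $A[1/p]^r$, and it is injective on $W_r(A)$ if $A$ is
torsion-free.

\subsection{}\emph{Finiteness.}\label{sub:finite}
Suppose $R$ is noetherian and $R/pR$ has finite Frobenius. Then $W_r(R)$ is noetherian and
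$F\colon W_r(R)\to W_{r-1}(R)$ is finite. If $A$ is of finite type over $R$, then $W_r(A)$ is of
finite type over $W_r(R)$. See \cite[Appendix]{LZ} and \cite[\S2]{DM}. Thus the map $f$ of the
introduction is separated and of finite type, and it is proper if $X$ is proper over $R$.

\subsection{}\emph{The de~Rham--Witt complex.}\label{sub:drw}
Let $A$ be an $R$-algebra. The following facts are in \cite{LZ} and \cite[\S10]{BMS}. The
differential graded algebra $W_r\Om^\bullet_{A/R}$ is a quotient of
$\Om^\bullet_{W_r(A)/W_r(R)}$. It equals $W_r(A)$ in degree $0$, and it equals $\Om^\bullet_{A/R}$
when $r=1$. There are restriction maps, ring maps $F$ and additive maps $V$, which satisfy
\[
 FV=p,\qquad FdV=d,\qquad V(xF(y))=V(x)y,\qquad Fd[a]=[a]^{p-1}d[a].
\]
The ghost components extend to ring maps $w_s\colon W_r\Om^\bullet_{A/R}\to\Om^\bullet_{A/R}$ with
\[
 dw_s=p^sw_sd,\qquad w_sF=w_{s+1},\qquad w_{s+1}V=pw_s,\qquad w_0V=0.
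\]
If $A\to A'$ is \'etale, then
$W_r\Om^\bullet_{A'/R}=W_r(A')\otimes_{W_r(A)}W_r\Om^\bullet_{A/R}$. If $J$ is an ideal of $R$, then
$W_r\Om^\bullet_{(A/JA)/(R/J)}$ is the quotient of $W_r\Om^\bullet_{A/R}$ by the differential graded
ideal generated by $W_r(JA)$.

\section{Coefficients}

In this section and the next, $R$ is any ring. Here we define the complexes $W_r\Om^\bullet(K)$ and
show that they localize.

\subsection{}\emph{Witt systems.}
A \emph{Witt system} $K$ over $R$ is a family of $W_r(R)$-modules $K_r$, with additive maps
$F\colon K_r\to K_{r-1}$ and $V\colon K_{r-1}\to K_r$ for $r\geq2$, such that
\begin{equation}\label{eq:rules}
\begin{aligned}
 F(ax)&=F(a)F(x),&\qquad aV(x)&=V(F(a)x),\\
 V(a)x&=V(aF(x)),& FV(x)&=px.
\end{aligned}
\end{equation}
Here $a$ is a Witt vector and $x$ is an element of $K$, of the appropriate lengths. The basic
example is $W(R)=(W_r(R))_r$.

For a $W_n(R)$-module $I$, put $I^\flat_r=\Hom_{W_n(R)}(W_r(R),I)$ as in the introduction. The maps
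$F$ and $V$ of $W(R)$ are $W_n(R)$-linear, so we may define
\[
 F(\phi)=\phi\circ V,\qquad V(\phi)=\phi\circ F.
\]
The identities \eqref{eq:rules} for $I^\flat$ follow from those for $W(R)$. We identify $I^\flat_n$
with $I$ by evaluating at $1$. Then
\begin{equation}\label{eq:eval}
 V^u(c\phi)=\phi(c)\qquad\text{for }c\in W_{n-u}(R),\ \phi\in I^\flat_{n-u}.
\end{equation}

\begin{lemma}\label{lem:cover}
If $R$ is torsion-free, then every Witt system $K$ over $R$ is a quotient of a torsion-free one.
\end{lemma}

\begin{proof}
For $1\leq l\leq n$, define a Witt system $Q^l$ as follows. In lengths $r\leq l$ it agrees with
$W(R)$. For $r>l$, put $Q^l_r=W_l(R)$, let $W_r(R)$ act through $F^{r-l}$, let
$V\colon Q^l_{r-1}\to Q^l_r$ be the identity, and let $F$ be multiplication by $p$. The identities
\eqref{eq:rules} hold, and $Q^l$ is torsion-free.

An element $x\in K_l$ defines a morphism $Q^l\to K$, given by $a\mapsto aF^{l-r}(x)$ for $r\leq l$
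and by $a\mapsto V^{r-l}(ax)$ for $r\geq l$. Its image contains $x$. Take the direct sum of these
morphisms over all $l$ and $x$.
\end{proof}

\subsection{}\emph{De~Rham--Witt modules.}\label{sub:modules}
Let $A$ be an $R$-algebra. A \emph{de~Rham--Witt module} $N$ over $A/R$ is a family of differential
graded $W_r\Om^\bullet_{A/R}$-modules $N_r$, with additive maps $F$ and $V$ of degree $0$. We
require $FdV=d$, and we require \eqref{eq:rules} for all de~Rham--Witt forms $a$.

Since $dV(1)=0$, we have
\begin{equation}\label{eq:Vd}
 V(dx)=V(FdVx)=V(1)\,dVx=d(V(1)Vx)=p\,dVx.
\end{equation}

The closed elements of degree $0$ in $N$ form a Witt system over $R$. This construction has a left
adjoint, obtained by generators and relations, which we write as
\[
 K\longmapsto W\Om_{A/R}(K)=\bigl(W_r\Om^\bullet_{A/R}(K)\bigr)_r.
\]
No proper de~Rham--Witt submodule of $W\Om_{A/R}(K)$ contains the image of $K$. The construction is
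functorial in $R$, $A$ and $K$.

A morphism $\iota$ from $W(R)$ to the closed elements of degree $0$ in $N$ extends uniquely to
$W\Om_{A/R}$, by $x\mapsto x\,\iota(1)$. Therefore $W\Om_{A/R}(W(R))=W\Om_{A/R}$.

\begin{proposition}\label{pro:etale}
If $A\to A'$ is \'etale, then
\[
 W_r\Om^\bullet_{A'/R}(K)=W_r(A')\otimes_{W_r(A)}W_r\Om^\bullet_{A/R}(K).
\]
\end{proposition}

\begin{proof}
Let $N$ be a de~Rham--Witt module over $A/R$, and put
\[
 N'_r=W_r(A')\otimes_{W_r(A)}N_r=W_r\Om^\bullet_{A'/R}\otimes_{W_r\Om^\bullet_{A/R}}N_r.
\]
The second description makes $N'_r$ a differential graded module, and it has the operator
$F=F\otimes F$. By \eqref{eq:bcF} we have $N'_{r-1}=W_r(A')\otimes_{W_r(A),F}N_{r-1}$. So we can
define $V(F(a)x)=aV(x)$ for $a\in W_r(A')$ and $x\in N_{r-1}$.

Each identity in \eqref{eq:rules} is linear or bilinear over $W_r(A')$, where this ring acts through
$F$ in length $r-1$. Hence it follows from the same identity in $N$. Also
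\[
 FdV(F(a)x)=F(da\,Vx+a\,dVx)=pF(da)\,x+F(a)\,dx=d(F(a)x).
\]
Thus $N'$ is a de~Rham--Witt module over $A'/R$. The formulas for $d$, $F$ and $V$ show that
$N\mapsto N'$ is left adjoint to restriction of scalars. The proposition follows by composing
adjoints.
\end{proof}

Consequently, for any $R$-scheme $X$, these modules glue to quasi-coherent sheaves
$W_r\Om^i_{X/R}(K)$ on $W_r(X)$.

\subsection{}\emph{Ghost components.}\label{sub:ghost}
The decomposition $W_r(R)[1/p]=R[1/p]^r$ induces a decomposition
$K_r[1/p]=\prod_{s=0}^{r-1}K_{r,s}$, where $W_r(R)$ acts on the $R[1/p]$-module $K_{r,s}$ through
$w_s$. Write $x_s$ for the components of $x$. By \eqref{eq:rules}, $F$ kills $K_{r,0}$. For $s>0$,
the operators $F$ and $V$ induce $R$-linear maps between $K_{r,s}$ and $K_{r-1,s-1}$ whose
composites in both orders are $p$. Put
\[
 G_r(K)=\prod_{s=0}^{r-1}\Om^\bullet_{A/R}\otimes_RK_{r,s}.
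\]
On the $s$-th factor, let $W_r\Om^\bullet_{A/R}$ act through $w_s$, and let the differential be
$p^{-s}d\otimes1$. Let $F$ and $V$ act as $1\otimes F$ and $1\otimes V$. The formulas for $w_s$
in~\ref{sub:drw} show that $G(K)$ is a de~Rham--Witt module. So there is a natural morphism
\[
 \gamma\colon W_r\Om^\bullet_{A/R}(K)\longrightarrow G_r(K).
\]

\section{The torus}

We now compute $W_r\Om^\bullet(K)$ for a Laurent polynomial ring, together with as much of its
multiplicative structure as we will need.

\subsection{}\emph{Weights.}\label{sub:weights}
Put $M=\bZ^m$ and $P=R[M]$, and write $t^a$ for the monomial attached to $a\in M$. The forms
$d\log[t^a]$ are closed, fixed by $F$, and additive in $a$. So $a\mapsto d\log[t^a]$ extends to a
ring map $\bigwedge M\to W_r\Om^\bullet_{P/R}$, which we omit from the notation. In the same way we
view elements of $\bigwedge M$ as ordinary logarithmic forms.

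For $\mu\in M[1/p]$, let $u=u(\mu)$ be the least integer $u\geq0$ such that $a=p^u\mu$ lies in $M$.
Put
\[
 M_\mu=M+\bZ\mu.
\]
This is a lattice containing $M$ with index $p^u$. For $u<r$, define
\[
 e_\mu\colon K_{r-u}\otimes_{\bZ}\textstyle\bigwedge^iM_\mu\longrightarrow W_r\Om^i_{P/R}(K)
\]
by the following formula, in which $\eta,\eta'\in\bigwedge M$:
\begin{equation}\label{eq:e}
 e_\mu\bigl(k\otimes(\eta+\mu\wedge\eta')\bigr)=V^u([t^a]\eta k)+dV^u([t^a]\eta'k).
\end{equation}

This is well defined. Indeed, $M_\mu$ is the quotient of $M\oplus\bZ\epsilon$ by the element
$\rho=p^u\epsilon-a$, and \eqref{eq:e} defines a map on
$\bigwedge(M\oplus\bZ\epsilon)$ if we write $\epsilon$ for $\mu$. The ideal generated by $\rho$ is
spanned by the elements $\rho\wedge\eta$ and $\epsilon\wedge a\wedge\eta$. Put $x=[t^a]\eta k$, so
that $dx=[t^a](a\wedge\eta)k$. The two kinds of elements are then sent to $p^udV^ux-V^udx$ and to
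$dV^udx$. Both vanish by \eqref{eq:Vd}.

For $c\in W_r(R)$ and $b\in M$, the Leibniz rule and \eqref{eq:rules} give
\begin{equation}\label{eq:linear}
 c\,[t^b]\,e_\mu(k\otimes\theta)=e_{\mu+b}(F^u(c)k\otimes\theta).
\end{equation}
The ghost components are read off from \eqref{eq:e}:
\begin{equation}\label{eq:ghost}
 \gamma\bigl(e_\mu(k\otimes\theta)\bigr)_s=
 \begin{cases}
  t^{p^s\mu}\,\theta\otimes(V^uk)_s&\text{if }s\geq u,\\
  0&\text{if }s<u.
 \end{cases}
\end{equation}

\begin{proposition}\label{pro:torus}
For every Witt system $K$, the maps $e_\mu$ induce an isomorphism
\[
 e\colon\bigoplus_{u(\mu)<r}K_{r-u(\mu)}\otimes\textstyle\bigwedge^iM_\mu
 \xrightarrow{\ \sim\ }W_r\Om^i_{P/R}(K).
\]
\end{proposition}

\begin{proof}
We begin with surjectivity. Call $x$ \emph{monomial} if it has the form $[t^a]\eta k$, with
$a\in M$, $\eta\in\bigwedge M$ and $k$ in $K$. If $x$ is monomial, so are $dx$ and $Fx$. Let $N$ be
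the subgroup generated by all $V^ux$ and $dV^ux$, with $u\geq0$ and $x$ monomial. Since
$V([t^{pa}]\eta k)=[t^a]\eta V(k)$, this subgroup is the image of $e$. It contains the image of
$K$, so it suffices to show that it is a de~Rham--Witt submodule.

It is stable under $d$, and under $V$ by \eqref{eq:Vd}. It is stable under $F$, by the identities
$FV=p$ and $FdV=d$ when $u>0$, and by the remark on monomials when $u=0$. Next let $y=[ct^b]$, with
$c\in R$ and $b\in M$. Then $dy=yb$, and so
\[
 yV^ux=V^u(F^u(y)x),\qquad y\,dV^ux=dV^u(F^u(y)x)-V^u(F^u(y)\,b\,x).
\]
Thus $yN\subseteq N$. The identity $V^s(y)z=V^s(yF^sz)$ now gives $V^s(y)N\subseteq N$. The elements
$V^s[ct^b]$ generate $W_r(P)$ as a group, as one sees from the $V$-filtration. Hence $N$ is stable
under $W_r(P)$, and by the Leibniz rule under all of $W_r\Om^\bullet_{P/R}$.

Suppose next that $K$ is torsion-free. Then $V$ is injective, and in each ghost component distinct
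weights $\mu$ give distinct monomials. So $\gamma\circ e$ is injective by \eqref{eq:ghost}, and $e$
is an isomorphism.

In general, write $R=\tilde R/J$ with $\tilde R$ torsion-free, and put $\tilde P=\tilde R[M]$.
By~\ref{lem:cover} we have $K=\tilde K/K'$, where $\tilde K$ and $K'$ are torsion-free Witt systems
over $\tilde R$. Let $N'$ be the cokernel of
\[
 W\Om_{\tilde P/\tilde R}(K')\longrightarrow W\Om_{\tilde P/\tilde R}(\tilde K).
\]
By the torsion-free case, the maps $e_\mu$ identify $N'$ with the source of $e$. For $c\in J$, the
element $[ct^b]$ kills $N'$ by \eqref{eq:linear}. So $V^s[ct^b]$ kills $N'$, and therefore so does
$W_r(J\tilde P)$, which is generated as a group by such elements. By the Leibniz rule
and~\ref{sub:drw}, $N'$ is a de~Rham--Witt module over $P/R$. The universal property gives a map
$W\Om_{P/R}(K)\to N'$, and this is a left inverse of $e$.
\end{proof}

We say that the elements in the image of $e_\mu$ have \emph{weight} $\mu$.

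\begin{proposition}\label{pro:product}
Under the product $W_r\Om^i_{P/R}\times W_r\Om^{m-i}_{P/R}(K)\to W_r\Om^m_{P/R}(K)$, weights add.
For opposite weights, with $u=u(\mu)$, we have
\begin{equation}\label{eq:product}
 e_\mu(c\otimes\theta)\cdot e_{-\mu}(k\otimes\theta')
 =e_0\bigl(V^u(ck)\otimes p^u\,\theta\wedge\theta'\bigr).
\end{equation}
\end{proposition}

The right-hand side makes sense because $\bigwedge^mM_\mu=p^{-u}\bigwedge^mM$.

\begin{proof}
By naturality and~\ref{lem:cover}, we may assume that $R$ and $K$ are torsion-free. Then $\gamma$ is
injective. By \eqref{eq:ghost}, an element has weight $\nu$ exactly when, for each $s$, its $s$-th
ghost component involves no monomial other than $t^{p^s\nu}$. So weights add. Formula
\eqref{eq:product} follows from \eqref{eq:ghost} and the identity $V^u(c)V^u(k)=p^uV^u(ck)$.
\end{proof}

\subsection{}\emph{Charts.}\label{sub:charts}
A \emph{chart} on an $R$-algebra $A$ is an \'etale map $t\colon P\to A$. A smooth $R$-scheme of
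relative dimension $m$ admits charts Zariski-locally. Indeed, choose \'etale coordinates near a
point, and add $1$ to those which vanish there.

It follows from \ref{pro:etale} and \ref{pro:torus} that for smooth $X$ the functor
$K\mapsto W_r\Om^i_{X/R}(K)$ is exact. Using \eqref{eq:bc}, it also follows that for an $R$-algebra
$R'$, the coefficients $K=W(R')$ yield the de~Rham--Witt complex of $X_{R'}$ over $R'$.

\section{The comparison map}

From now on $R$ is admissible, and $X$ and $f$ are as in the introduction. The goal of this section
is to map $W_n\Om^m_{X/R}(K)$ to $\sH^{-m}(f^!K_n)$ for every Witt system $K$.

\subsection{}\emph{Construction in a chart.}\label{sub:lambda}
Put $B=W_n(R)[M]$ and $\omega_B=\Om^m_{B/W_n(R)}=B\otimes\bigwedge^mM$. Map $B$ to $W_n(P)$ by
$t^b\mapsto[t^b]$. Let $\Sigma$ be a set of representatives for the finite group $p^{1-n}M/M$.
By~\ref{pro:torus} and \eqref{eq:linear}, we have an isomorphism of $B$-modules
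\begin{equation}\label{eq:Bmod}
 W_n\Om^i_{P/R}(K)=\bigoplus_{\mu\in\Sigma}
 B\otimes_{W_n(R)}K_{n-u(\mu)}\otimes\textstyle\bigwedge^iM_\mu .
\end{equation}
In particular, by~\ref{sub:finite}, the ring $W_n(P)$ and the modules $W_n\Om^i_{P/R}$ are finite
over $B$. It follows that the sheaves $W_n\Om^i_{X/R}$ are coherent.

Let $\Spec A$ be an open subscheme of $X$ with a chart $t$. Over it, $f$ is given by the ring maps
\[
 W_n(R)\longrightarrow B\longrightarrow W_n(P)\longrightarrow W_n(A),
\]
which are smooth, finite and \'etale, respectively. So for any $W_n(R)$-module $I$, the restriction
of $f^!I$ to $\Spec W_n(A)$ is
\begin{equation}\label{eq:shriek}
 W_n(A)\otimes_{W_n(P)}R\Hom_B\bigl(W_n(P),\,I\otimes_{W_n(R)}\omega_B\bigr)[m].
\end{equation}
Thus $\sH^j(f^!I)=0$ for $j<-m$, and $\sH^{-m}(f^!I)$ is torsion-free if $I$ is.

Let $\tau\colon W_n\Om^m_{P/R}(K)\to K_n\otimes_{W_n(R)}\omega_B$ be the projection onto the integral
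weights:
\[
 \tau\bigl(e_\mu(k\otimes\theta)\bigr)=
 \begin{cases}k\otimes t^\mu\theta&\text{if }\mu\in M,\\0&\text{otherwise.}\end{cases}
\]
It is $B$-linear. Sending $x$ to the map $y\mapsto\tau(yx)$ and extending scalars to $W_n(A)$, we
obtain on $\Spec W_n(A)$ a linear map
\[
 \lambda_t\colon W_n\Om^m_{A/R}(K)\longrightarrow\sH^{-m}(f^!K_n),
\]
which is natural in $K$.

\begin{theorem}\label{thm:indep}
The map $\lambda_t$ is independent of the chart $t$. These maps therefore glue to a map
\[
 \lambda\colon W_n\Om^m_{X/R}(K)\longrightarrow\sH^{-m}(f^!K_n).
\]
\end{theorem}

\begin{proof}
We may assume $X=\Spec A$.

Suppose first that $K$ is torsion-free. Then so is the target of $\lambda_t$, and it suffices to
identify $\lambda_t$ after inverting $p$. The map $f$ then becomes the disjoint union of $n$ copies
of the smooth map $\Spec A[1/p]\to\Spec R[1/p]$. So we have an identification
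\[
 \sH^{-m}(f^!K_n)[1/p]=\prod_{s=0}^{n-1}\Om^m_{A/R}\otimes_RK_{n,s}=G^m_n(K),
\]
which involves no chart. We claim that it turns $\lambda_t$ into $\gamma$.

Both maps are compatible with \'etale base change, so we may take $A=P$. On the $s$-th factor, the
map $B[1/p]\to W_n(P)[1/p]$ is the endomorphism $t^b\mapsto t^{p^sb}$ of $P[1/p]$. It is finite
\'etale of degree $p^{sm}$, and its trace in Grothendieck duality is the ordinary trace $\Tr_s$ on
differential forms. Pull-back multiplies $\theta\in\bigwedge^mM$ by $p^{sm}$. Hence
$\Tr_s(t^a\theta)$ equals $t^{a/p^s}\theta$ if $a\in p^sM$, and it is zero otherwise. Comparing with
\eqref{eq:ghost}, we find that $\Tr_s(\gamma(x)_s)$ is the $s$-th component of $\tau(x)$, for all
$x$. Since $\gamma$ is $W_n(P)$-linear, the claim follows.

Now let $K$ be arbitrary, and let $t$ and $t'$ be two charts. Write $R=\tilde R/J$ as in the
definition of admissibility. The question is local on $X$, so we may assume that $A$ has a standard
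smooth presentation. Lifting the equations, we get a smooth $\tilde R$-algebra $\tilde A$ with
$\tilde A/J\tilde A=A$. Lift the coordinates of $t$ and $t'$ to $\tilde A$, and invert them and
their Jacobian determinants. This does not change $\tilde A/J\tilde A$, and it gives charts
$\tilde t$ and $\tilde t'$. By~\ref{lem:cover} there is a surjection $\tilde K\to K$ from a
torsion-free Witt system over $\tilde R$. The induced map
\[
 q\colon W_n\Om^m_{\tilde A/\tilde R}(\tilde K)\longrightarrow W_n\Om^m_{A/R}(K)
\]
is surjective by \ref{pro:etale} and \ref{pro:torus}.

Let $\tilde f$ be the analogue of $f$ for $\tilde A/\tilde R$. Let $i$ and $j$ be the closed
immersions defined by $W_n(\tilde A)\to W_n(A)$ and $W_n(\tilde R)\to W_n(R)$, so that
$\tilde fi=jf$. Adjunction gives a map
\[
 i_*f^!K_n\longrightarrow i_*f^!j^!j_*K_n=i_*i^!\tilde f^!j_*K_n\longrightarrow\tilde f^!j_*K_n.
\]
Let $\alpha$ be the induced map on $\sH^{-m}$. In terms of \eqref{eq:shriek} for the charts $t$ and
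$\tilde t$, and using \eqref{eq:bc}, it is the base change to $W_n(\tilde A)$ of the evident map
\[
 \Hom_B\bigl(W_n(P),K_n\otimes\omega_B\bigr)\longrightarrow
 \Hom_{\tilde B}\bigl(W_n(\tilde P),K_n\otimes\omega_B\bigr).
\]
So $\alpha$ is injective. Let $\beta\colon\sH^{-m}(\tilde f^!\tilde K_n)\to\sH^{-m}(\tilde f^!j_*K_n)$
be induced by $\tilde K_n\to K_n$. Since $\tau$ is natural in $R$ and $K$, the same description
shows that
\[
 \alpha\circ\lambda_t\circ q=\beta\circ\lambda_{\tilde t}.
\]
This also holds for $t'$, and the maps $\alpha$, $\beta$, $q$ do not depend on a chart. We have
$\lambda_{\tilde t}=\lambda_{\tilde t'}$ by the torsion-free case. As $\alpha$ is injective and $q$ is
surjective, we conclude that $\lambda_t=\lambda_{t'}$.
\end{proof}

\subsection{}\emph{Remark.}
For $K=W(R)$ we obtain a canonical map $W_n\Om^m_{X/R}[m]\to f^!W_n(R)$. When $X$ is proper, it
induces a trace $H^m(W_n(X),W_n\Om^m_{X/R})\to W_n(R)$.

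\section{Duality}

We keep the notation of the previous section and specialize to $K=I^\flat$.

\begin{proposition}\label{pro:perfect}
Let $I$ be a $W_n(R)$-module. The pairing $(y,x)\mapsto\tau(yx)$ induces an isomorphism
\[
 W_n\Om^{m-i}_{P/R}(I^\flat)\xrightarrow{\ \sim\ }\Hom_B\bigl(W_n\Om^i_{P/R},\,I\otimes\omega_B\bigr).
\]
For every $j$, we also have
\begin{equation}\label{eq:ext}
 \Ext^j_B\bigl(W_n\Om^i_{P/R},I\otimes\omega_B\bigr)\cong
 \bigoplus_{\mu\in\Sigma}B\otimes_{W_n(R)}\Ext^j_{W_n(R)}\bigl(W_{n-u(\mu)}(R),I\bigr)^{\binom mi}.
\end{equation}
\end{proposition}

\begin{proof}
The ring $B$ is flat over $W_n(R)$, and each $W_r(R)$ is a finite $W_n(R)$-module. So
\eqref{eq:ext} follows from \eqref{eq:Bmod} by flat base change.

For the first statement, decompose $W_n\Om^i_{P/R}$ as in \eqref{eq:Bmod}, and decompose
$W_n\Om^{m-i}_{P/R}(I^\flat)$ in the same way using the representatives $-\Sigma$. Weights add, and
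$\tau$ kills non-integral weights. So the summand indexed by $\mu$ pairs nontrivially only with the
summand indexed by $-\mu$. By \eqref{eq:product} and \eqref{eq:eval}, the pairing between these two
is the $B$-bilinear extension of
\[
 (c\otimes\theta,\ \phi\otimes\theta')\longmapsto\phi(c)\otimes p^u\,\theta\wedge\theta',
 \qquad u=u(\mu).
\]
This is the tensor product of two pairings. One is evaluation of
$\phi\in\Hom_{W_n(R)}(W_{n-u}(R),I)$. The other is
\[
 \textstyle\bigwedge^iM_\mu\times\bigwedge^{m-i}M_\mu\longrightarrow\bigwedge^mM_\mu
 \xrightarrow{\ p^u\ }\bigwedge^mM,
\]
which is a perfect pairing of lattices because the last arrow is an isomorphism. The result
follows, again by flat base change.
\end{proof}

\subsection{}\emph{Proof of theorem A.}
The isomorphism in (a) will be the map $\lambda$ of~\ref{thm:indep} for $K=I^\flat$. All the maps
involved are defined globally, so we can check the assertions in a chart. The sheaves
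$W_n\Om^i_{X/R}$ are coherent, so $\sExt^j(W_n\Om^i_{X/R},-)$ commutes with \'etale base change.
Hence we may assume $X=\Spec P$.

Part (a) is then \eqref{eq:shriek} together with the case $i=0$ of~\ref{pro:perfect}. By
adjunction,
\[
 R\Hom_{W_n(P)}\bigl(W_n\Om^i_{P/R},f^!I\bigr)=R\Hom_B\bigl(W_n\Om^i_{P/R},I\otimes\omega_B\bigr)[m].
\]
In degree $-m$, this identifies the map in (b) with the isomorphism of~\ref{pro:perfect}. Under the
hypothesis of (c), there is no cohomology in any other degree, by \eqref{eq:ext}. \qed

\begin{corollary}\label{cor:complexes}
If $I$ is a bounded complex of injective $W_n(R)$-modules, then
\[
 R\sHom(W_n\Om^i_{X/R},f^!I)\cong W_n\Om^{m-i}_{X/R}(I^\flat)[m],
\]
where the right-hand side is formed term by term.
\end{corollary}

\begin{proof}
The triangulated functor $\Phi=R\sHom(W_n\Om^i_{X/R},f^!(-))[-m]$ takes each term $I^j$ to the sheaf
$W_n\Om^{m-i}_{X/R}((I^j)^\flat)$, naturally in $I^j$. Applying $\Phi$ to the stupid filtration
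exhibits $\Phi(I)$ as a convolution of the complex formed by these sheaves. There are no negative
Ext groups between sheaves, so any two such convolutions are isomorphic
\cite[Lemma 1.5]{Or}. The complex itself is one of them.
\end{proof}

\begin{corollary}\label{cor:poincare}
Suppose $X$ is proper over $R$, and let $I$ be as in theorem~A(c) or as in~\ref{cor:complexes}. Then
\[
 R\Hom_{W_n(R)}\bigl(R\Gamma(W_n(X),W_n\Om^i_{X/R}),I\bigr)\cong
 R\Gamma\bigl(W_n(X),W_n\Om^{m-i}_{X/R}(I^\flat)\bigr)[m].
\]
In particular, if $I$ is an injective module, then
\[
 \Hom_{W_n(R)}\bigl(H^j(W_n(X),W_n\Om^i_{X/R}),I\bigr)\cong
 H^{m-j}\bigl(W_n(X),W_n\Om^{m-i}_{X/R}(I^\flat)\bigr).
\]
\end{corollary}

\begin{proof}
The map $f$ is proper by~\ref{sub:finite}, so $f^!$ is right adjoint to $Rf_*$.
\end{proof}

\section{Special bases}

It remains to deduce theorems B and C, and to show that coefficients cannot be avoided in general.

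\begin{lemma}\label{lem:mcm}
If $R$ is Cohen--Macaulay, then each $W_r(R)$ is a maximal Cohen--Macaulay module over $W_n(R)$,
acting through $F^{n-r}$.
\end{lemma}

\begin{proof}
We use the argument given in \cite[16.18--16.19]{Bo} for $r=n$. The $V$-filtration of $W_r(R)$ has
graded pieces $R$, on which $W_n(R)$ acts through a ghost component $w_s$. It suffices to treat
these modules. After inverting $p$ they are direct summands of $W_n(R)[1/p]$, which is
Cohen--Macaulay.

At a prime containing $p$, the local ring of $W_n(R)$ is $W_n(R_{\mathfrak q})$ for some prime
$\mathfrak q$ of $R$, and it has the same dimension as $R_{\mathfrak q}$
\cite[16.5, 16.16]{Bo}. The localized module is $R_{\mathfrak q}$. If $x_1,\dots,x_h$ is a system of
parameters of $R_{\mathfrak q}$, then $[x_1],\dots,[x_h]$ act on this module as
$x_1^{p^s},\dots,x_h^{p^s}$, which is a regular sequence.
\end{proof}

\subsection{}\emph{Proof of theorem B.}
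(a): By~\ref{lem:mcm}, the canonical module $I$ satisfies the hypothesis of theorem~A(c). The complex
$f^!I$ is dualizing, and the case $i=0$ shows that it equals $W_n\Om^m_{X/R}(I^\flat)[m]$. Put
$D_X=R\sHom(-,f^!I)$. Theorem~A(c) and biduality give
\begin{equation}\label{eq:bidual}
 D_X(W_n\Om^i_{X/R})=W_n\Om^{m-i}_{X/R}(I^\flat)[m],\qquad
 D_X\bigl(W_n\Om^{m-i}_{X/R}(I^\flat)\bigr)=W_n\Om^i_{X/R}[m].
\end{equation}
A coherent sheaf with no higher $\sExt$ sheaves into a canonical sheaf is maximal
Cohen--Macaulay. This proves (a).

(b): The functoriality in~\ref{sub:modules} gives a pull-back map
\[
 W_n\Om^{m-i}_{X/R}(I^\flat)\longrightarrow RW_n(g)_*\,W_n\Om^{m-i}_{Y/R}(I^\flat).
\]
The map $W_n(g)$ is proper by \ref{sub:etale} and \ref{sub:finite}, so
$D_X\circ RW_n(g)_*=RW_n(g)_*\circ D_Y$. Apply $D_X$, use \eqref{eq:bidual} on both $X$ and $Y$, and
shift by $-m$. The result is the required Gysin map. Pull-back maps and the duality isomorphisms
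are compatible with composition, and hence so are the Gysin maps. \qed

\begin{lemma}\label{lem:selfdual}
Sending $a\in W_r(R)$ to the map $x\mapsto V^{n-r}(ax)$ defines a morphism of Witt systems
$W(R)\to W_n(R)^\flat$. It is an isomorphism if $R$ is torsion-free, or if $R$ is a perfect field of
characteristic $p$.
\end{lemma}

\begin{proof}
Compatibility with $F$ and $V$ follows from the identity $V(xF(y))=V(x)y$. The morphism is injective
because $V$ is. Let $\phi\colon W_r(R)\to W_n(R)$ be a $W_n(R)$-linear map.

Suppose $R$ is torsion-free. After inverting $p$, the map $F^{n-r}$ is the projection onto the last
$r$ ghost components. Hence $\phi$ is determined by $\phi(1)$, and the first $n-r$ ghost components
of $\phi(1)$ vanish. Since $R$ is torsion-free, its first $n-r$ Witt components vanish too. So
$\phi(1)=V^{n-r}(a)$ for some $a$, and $\phi$ is the image of $a$.

Suppose $R$ is a perfect field. Then $F^{n-r}$ is surjective with kernel $p^rW_n(R)$, and the
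annihilator of $p^r$ is $V^{n-r}W_r(R)$. We conclude in the same way.
\end{proof}

\subsection{}\emph{Proof of theorem C.}
Apply parts (a) and (b) of theorem~A to $I=W_n(R)$, and use~\ref{lem:selfdual}. \qed

When $R$ is a perfect field, $W_n(R)$ is injective as a module over itself. So theorem~A(c) applies
as well, and we obtain \eqref{eq:ek}.

\subsection{}\emph{Counterexamples.}\label{sub:counter}
Let $X=\mathbf{G}_{\mathrm m}$. By \eqref{eq:shriek} and \eqref{eq:ext}, the $B$-module
$\sH^{j-1}(f^!W_n(R))$ is the direct sum over $\mu\in\Sigma$ of the modules
\[
 B\otimes_{W_n(R)}\Ext^j_{W_n(R)}\bigl(W_{n-u(\mu)}(R),W_n(R)\bigr).
\]

First take $R=\bZ_{(p)}$ and $n=3$. The ring $C=W_3(R)/pW_3(R)$ is $\bF_p[x,y]/(x,y)^2$, where
$x=V(1)$ and $y=V^2(1)$. The derived reduction modulo $p$ of $R\Hom_{W_3(R)}(R,W_3(R))$ is
$R\Hom_C(\bF_p,C)$. This is unbounded because $C$ is not Gorenstein. So $f^!W_3(R)$ is unbounded,
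and theorem~C does not hold in the derived sense.

Next let $R$ be a field of characteristic $p$ with $1<[R:R^p]<\infty$, and take $n=2$. Then
$W_2(R)^\flat_1=\End_{R^p}(R)$, which is strictly larger than $R$. Hence $\sH^{-1}(f^!W_2(R))$ has
greater length than $W_2\Om^1_{X/R}$ at the generic point of $\Spec B$, and the two sheaves are not
isomorphic. So the hypothesis on torsion in theorem~C cannot be dropped.

\end{document}
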